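\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\SH}{\mathbb{SH}}
\newcommand{\hc}{\widehat{c}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator*{\Res}{Res}

\title{The stable limit of spherical elliptic double affine Hecke algebras of type $C^\vee C_n$ and Van Diejen's Hamiltonians with three types of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
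We consider the spherical elliptic double affine Hecke algebras of type $C^\vee C_n$, realised as algebras of difference operators with up to seven external couplings. For generic values of the two shift parameters, we prove that they are quotients of a graded Feigin--Odesskii elliptic shuffle algebra, which depends neither on $n$ nor on the values of the couplings. The quotient map is bijective up to degree $n$. This is an elliptic $C^\vee C_n$ counterpart of the theorem of Schiffmann and Vasserot for $GL_n$.

The shuffle algebra is symmetric in three parameters, and we show that it also acts by difference operators describing arbitrary numbers of particles of three types. As an application, we obtain an integrable generalisation of Van Diejen's elliptic Hamiltonian with three types of particles and eight external couplings. Its integrals are noncommutative polynomials in first order operators, and these polynomials are the same for all numbers and types of particles.

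\vspace{1em}
\noindent\textbf{MSC classification codes:} 81R12, 20C08
\end{abstract}

\section{Introduction}

Double affine Hecke algebras (DAHA) are the algebraic structure behind Macdonald polynomials and relativistic Calogero--Moser systems \cite{Ch}. Their spherical subalgebras are algebras of difference operators. At the top of the hierarchy of these systems stands Van Diejen's elliptic Hamiltonian \cite{vD}, whose integrability was proved by Komori and Hikami \cite{KH}. The corresponding elliptic DAHA of type $C^\vee C_n$ was constructed by Rains \cite{Ra}, who showed that its spherical algebras deform symmetric powers of rational surfaces.

In type $GL_n$, the dependence of the spherical DAHA on $n$ is well understood. Schiffmann and Vasserot proved that these algebras are quotients of a single algebra, the elliptic Hall algebra, which is their stable limit \cite{SV}. Its positive half is a trigonometric shuffle algebra of Feigin--Odesskii type \cite{FO,Ne}, and it is symmetric in three parameters. Shuffle algebras act by difference operators for general quivers as well \cite{Ts,JN}.

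We are not aware of such a description in type $C^\vee C_n$, and there is a visible obstacle to it. Operators of this type shift each variable in both directions and contain a potential, so they generate an algebra that is only filtered. One expects the shuffle relations to acquire lower order terms. Such terms are indeed present in the comodule algebra by which Feigin, Jimbo, Mukhin, and Vilkoviskiy describe deformed $W$-algebras of types $B$, $C$, $D$ \cite{FJMV}.

Feigin and Vrabec \cite{FV} recently found the relations and a PBW basis for a subalgebra of the DAHA of type $GL_n$. They also extended Van Diejen's Hamiltonian with Morse terms to two types of particles, as a limit of the generalised Koornwinder operator of Feigin and Silantyev \cite{FS}. In this paper, we take up both questions, the relations and the possible types of particles, for the elliptic system from which these Hamiltonians descend.

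Let $[z]$ be the Weierstrass sigma function of an elliptic curve $E$, and let $\e_1+\e_2+\e_3=0$. Van Diejen's Hamiltonian has the form
\begin{equation}\label{eq:vD}
M(f)=\sum_{i=1}^n\sum_{\varsigma=\pm1}\frac{f(\varsigma x_i+\e_1/2)}{[\e_1][2\varsigma x_i][2\varsigma x_i+\e_1]}
\prod_{j\ne i}\frac{[\varsigma x_i\pm x_j-\e_2]}{[\varsigma x_i\pm x_j]}\,T_i^{\varsigma}+\sum_{\omega}f(\omega)U_\omega(x).
\end{equation}
Here $T_i$ shifts $x_i$ by $\e_1$, the sign $\pm$ indicates a product of two factors, and $\omega$ runs over the four half-periods. The function $f$ is a section of a line bundle $L$ of degree $8$ on $E$, and its zeros are the external couplings. We let $f$ vary and study the algebra generated by all $M(f)$. For $n=1$, operators of this kind were related to the Sklyanin algebra by Rains and Ruijsenaars \cite{RR}.

Our main result is that, for a suitable normalisation of $U_\omega$ and generic $\e$, \emph{no lower order terms appear}. The map $f\mapsto M(f)$ extends to a homomorphism from the graded elliptic shuffle algebra $\cS(L)$ (Theorem~\ref{thm:action}). Its image is the spherical elliptic DAHA, and it is injective up to degree $n$ (Theorem~\ref{thm:stable}). The same holds for the subalgebras obtained by fixing up to seven of the couplings. Thus the stable limit of these algebras is a Feigin--Odesskii algebra. It does not depend on the values of the couplings, which enter only through the representation, and it is symmetric in $\e_1,\e_2,\e_3$.

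This symmetry is reflected in the representations. We extend \eqref{eq:vD} to particles of three types, with shifts $\e_1$, $\e_2$, $\e_3$, and prove that $\cS(L)$ acts for any numbers of such particles. The resulting Hamiltonian is integrable (Theorem~\ref{thm:integrable}). Its integrals are the images of explicit products of theta functions, which generate the commutative shuffle algebra of \cite{FHHSY}.

Let us compare this with earlier work. The Hamiltonian with two types of particles is due to Atai \cite{At}, who found its kernel functions. In type $A$, elliptic integrals for two types were constructed by Halln\"as, Langmann, Noumi, and Rosengren \cite{HLNR}. Rational differential operators with three types of particles appear in \cite{GR,BC}. We do not determine the exceptional values of $\e$, and we do not treat the trigonometric limits, in which the potential has to be renormalised.

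The main step is to exclude a lower order term in a relation. We show that its leading coefficient does not depend on the positions of the particles which it does not shift. When $\e$ is a torsion point, such particles can be arranged into a closed string in two ways. The two arrangements rescale the coefficient by constants whose ratio is a power of the Weil pairing, so the coefficient vanishes. We then pass to three types by the restriction procedure of \cite{FS}.

Section~\ref{sec:shuffle} recalls the elliptic shuffle algebras. In Section~\ref{sec:operators}, we define the difference operators, expand their products as sums over paths, and find generators of the shuffle algebra. Section~\ref{sec:daha} describes the spherical elliptic DAHA and the leading terms of its elements. The two main theorems are proved in Section~\ref{sec:action}, and the integrable systems are derived in Section~\ref{sec:integrable}.

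\section{Elliptic shuffle algebras}\label{sec:shuffle}

Let $\Lambda\subset\C$ be a lattice, $E=\C/\Lambda$, and let $[z]$ be the Weierstrass sigma function. It is odd, it has simple zeros on $\Lambda$, its derivative at $0$ is $1$, and
\begin{equation}\label{eq:sigma}
[z+\lambda]=\pm e^{\eta(\lambda)(z+\lambda/2)}[z]\qquad(\lambda\in\Lambda),
\end{equation}
where the sign depends only on $\lambda$ and $\eta$ is additive. Legendre's relation states that $\eta(\lambda)\lambda'-\eta(\lambda')\lambda=\pm2\pi i$ for a basis $\lambda,\lambda'$ of $\Lambda$. We write $[u\pm v]=[u+v][u-v]$.

Let $\e=(\e_1,\e_2,\e_3)$ lie in the plane $\e_1+\e_2+\e_3=0$. We call $\e$ \emph{non-resonant} if $k\e_1+l\e_2\notin\Lambda$ for all integers $(k,l)\neq(0,0)$. We call it \emph{generic} if, in addition, it avoids a certain countable union of proper analytic subsets of the plane. This union will depend only on $\Lambda$. Consider the elliptic function
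\[
\zeta(u)=\frac{[u-\e_1][u-\e_2][u-\e_3]}{[u]^3}.
\]

Let $L$ be a line bundle on $E$, whose sections we view as functions on $\C$ with given multipliers. Let $\cS_r(L)$ be the space of symmetric meromorphic sections $P(z_1,\dots,z_r)$ of $L^{\boxtimes r}$ such that $P\prod_{a<b}[z_a-z_b]^2$ is holomorphic and satisfies the \emph{wheel conditions}: it vanishes whenever $(z_1-z_2,z_2-z_3,z_3-z_1)$ is a permutation of $(\e_1,\e_2,\e_3)$. The space $\cS(L)=\bigoplus_{r\ge0}\cS_r(L)$ is an associative algebra \cite{FO,FHHSY} under the product
\[
(P*P')(z_1,\dots,z_{r+s})=\sum_{\substack{I\sqcup J=\{1,\dots,r+s\}\\|I|=r}}P(z_I)P'(z_J)\prod_{a\in I,\,b\in J}\zeta(z_a-z_b).
\]
It is symmetric in $\e_1,\e_2,\e_3$. Bundles of the same positive degree differ by a translation, so they give isomorphic algebras. For a finite set $\Delta\subset E$, we identify $\cS(L(-\Delta))$ with the subalgebra of those $P\in\cS(L)$ that vanish when one of the variables lies in $\Delta$.

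Let $V=H^0(E,L)=\cS_1(L)$. We regard $F\in V^{\otimes r}$ as a function of $r$ variables. Multiplication $V^{\otimes r}\to\cS_r(L)$ is given by
\[
\Sh(F)=\sum_{\sigma\in\mathfrak S_r}F(z_{\sigma(1)},\dots,z_{\sigma(r)})\prod_{a<b}\zeta(z_{\sigma(a)}-z_{\sigma(b)}).
\]

We now bound the size of $\cS(L)$ by the filtration method of \cite{FHHSY,Ne}. We order partitions first by size and then lexicographically. For a partition $\mu$ of $r$, let $\varphi_\mu(P)(y_1,y_2,\dots)$ be the value of $P$ on the union of the strings
\[
y_i,\ y_i+\e_1,\ \dots,\ y_i+(\mu_i-1)\e_1 .
\]
Let $\cS_{\le\mu}$ be the space of $P\in\cS_r(L)$ with $\varphi_\nu(P)=0$ for all partitions $\nu>\mu$ of $r$.

Let $L_k$ be the tensor product of the pullbacks of $L$ under translation by $0,\e_1,\dots,(k-1)\e_1$, and put
\[
V_k=H^0(E,L_k),\qquad V_\mu=\bigotimes_{k\ge1}S^{m_k}V_k,
\]
where $m_k$ is the number of parts of $\mu$ equal to $k$. If $\deg L=d\ge1$, then $\dim V_k=dk$. For $k\ge l$, define
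\[
Q_{kl}(u)=\prod_{b=0}^{l-1}\frac{[u_b+\e_1][u_b-k\e_1]\prod_{a=0}^{k-2}[u_b-a\e_1+\e_2][u_b-a\e_1+\e_3]}{\prod_{a=0}^{k-1}[u_b-a\e_1]^2},\qquad u_b=u+b\e_1 .
\]
The factor for each $b$ is elliptic by \eqref{eq:sigma}, and $Q_{kk}$ is even.

\begin{lemma}\label{lem:upper}
Let $\e$ be non-resonant. For $P\in\cS_{\le\mu}$, the function
\[
\overline\varphi_\mu(P)=\varphi_\mu(P)\Big/\prod_{i<j}Q_{\mu_i\mu_j}(y_j-y_i)
\]
belongs to $V_\mu$. Hence $\dim\cS_r(L)\le\sum_{|\mu|=r}\dim V_\mu$, with equality if and only if all the maps $\overline\varphi_\mu\colon\cS_{\le\mu}\to V_\mu$ are surjective.
\end{lemma}

\begin{proof}
Let $p=P\prod_{a<b}[z_a-z_b]^2$. We need to show that the restriction of $p$ to the strings is divisible by the numerators of the functions $Q_{\mu_i\mu_j}$.

Specialise the strings one at a time, for $i=1,2,\dots$. Once the $i$th string is in place, the wheel conditions make the result divisible by
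\[
[z-y_i-a\e_1+\e_2][z-y_i-a\e_1+\e_3],\qquad 0\le a\le\mu_i-2,
\]
for every variable $z$ that is still free. The quotient satisfies the wheel conditions in the free variables, so we can continue. This accounts, with multiplicities, for all factors that contain $\e_2$ or $\e_3$.

The remaining factors have simple zeros, distinct from the previous ones. At such a zero, the $i$th and $j$th strings can be regrouped into at most two strings, one of them longer than $\mu_i$. So $p$ vanishes there, because $P\in\cS_{\le\mu}$.

Thus $\overline\varphi_\mu(P)$ is holomorphic. It has the required multipliers and symmetry by the properties of $Q_{kl}$. The bound follows, since $\varphi_{(1^r)}(P)=P$.
\end{proof}

\section{Difference operators with three types of particles}\label{sec:operators}

\subsection{The first order operators}

Fix $\theta\in\C$. From now on, unless stated otherwise, $L$ is the bundle of degree $8$ whose sections are the entire functions with
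\[
f(z+\lambda)=e^{\eta(\lambda)(8z+4\lambda+\theta)}f(z).
\]
These are the multiples of the products $\prod_{k=1}^8[z+g_k]$ with $\sum g_k=\theta$. Let $\Omega$ be a set of representatives for $\frac12\Lambda/\Lambda$.

For each $a\in\{1,2,3\}$, choose an index $a'\ne a$. We will see that this choice is a matter of gauge. Put
\[
Y_{ab}(u)=\frac{[u-\e_b/2-\e_a]}{[u-\e_b/2]}\quad(a\ne b),\qquad Y_{aa}=Y_{a'a},\qquad \psi_b(u)=Y_{ab}(u)Y_{ab}(-u).
\]
The function $\psi_b$ is even and elliptic, and it does not depend on $a$. If $\{a,b,c\}=\{1,2,3\}$, then
\begin{equation}\label{eq:psi}
\Res_{u=\e_a/2}\psi_a(u)=\frac{[\e_b][\e_c]}{[\e_a]},\qquad \psi_a(u-\e_a/2)=\frac{[u+\e_b][u+\e_c]}{[u][u-\e_a]}.
\end{equation}

Consider $N\ge0$ particles with coordinates $x_i$ and types $t_i\in\{1,2,3\}$. Let $\delta_i=\e_{t_i}$, and let $T_i$ shift $x_i$ by $\delta_i$. For $f\in V$, we define
\begin{equation}\label{eq:M}
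M(f)=\sum_{i=1}^N\sum_{\varsigma=\pm1}f(\varsigma x_i+\delta_i/2)\,A_i^\varsigma(x)\,T_i^\varsigma+\sum_{\omega\in\Omega}f(\omega)\,U_\omega(x),
\end{equation}
where, with $z=\varsigma x_i+\delta_i/2$,
\begin{align*}
A_i^\varsigma(x)&=\frac{1}{[\delta_i][2z][2z-\delta_i]}\prod_{j\ne i}Y_{t_it_j}(z+x_j)\,Y_{t_it_j}(z-x_j),\\
U_\omega(x)&=\frac{\kappa_\omega}{[\e_1][\e_2][\e_3]}\prod_{j=1}^N\psi_{t_j}(x_j-\omega),\qquad \kappa_\omega=-\tfrac12e^{-\eta(2\omega)(2\omega+\theta/2)}.
\end{align*}
If all particles have type $1$ and $1'=2$, this is the operator \eqref{eq:vD}. The potential is usually considered up to an additive constant, but for us its exact normalisation is essential.

\subsection{Sums over paths}

We extend $M$ linearly to $V^{\otimes r}$ by $M(f_1\otimes\dots\otimes f_r)=M(f_1)\cdots M(f_r)$, and write
\[
M(F)=\sum_{\mu\in\Z^N}c_\mu(F)\,T^\mu .
\]
There are two kinds of \emph{steps} from a point $x$. A \emph{move} replaces $x_i$ by $x_i+\varsigma\delta_i$; it has label $\varsigma x_i+\delta_i/2$ and weight $A_i^\varsigma(x)$. A \emph{pause} leaves $x$ unchanged; it has label $\omega\in\Omega$ and weight $U_\omega(x)$. The weight $w(\pi)$ of a path $\pi$ is the product of the weights of its steps. Then
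\begin{equation}\label{eq:paths}
c_\mu(F)=\sum_\pi w(\pi)\,F(z_1,\dots,z_r),
\end{equation}
where $\pi$ runs over the paths of $r$ steps from $x$ to $(x_i+\mu_i\delta_i)_i$, and $z_1,\dots,z_r$ are the successive labels of $\pi$. Let
\[
K_x(u)=\prod_{j=1}^N\psi_{t_j}(u-x_j)\,\psi_{t_j}(u+x_j).
\]

\begin{lemma}\label{lem:weights}
The weights have the following properties.
\begin{enumerate}[(W1)]
\item Suppose that two different particles move with labels $z$ and $z'$. The weight of the path in which $z$ comes first is $\zeta(z-z')/\zeta(z'-z)$ times the weight of the path in which $z'$ comes first.
\item A move from $x$ with label $z$, followed by the reverse move, has total weight
\[
\frac1{[\e_1][\e_2][\e_3]}\Res_{u=z}\frac{K_x(u)}{[2u][2u+\e_1][2u+\e_2][2u+\e_3]}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By the symmetry $x_i\mapsto-x_i$, we may assume that the given moves have $\varsigma=1$. Put $R_{ab}(u)=Y_{ab}(u+\e_b/2)/Y_{ab}(u-\e_b/2)$. If the two particles have types $a$ and $b$, the ratio in (W1) equals
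\[
\frac{R_{ab}(z-z')}{R_{ba}(z'-z)}\cdot\frac{R_{ba}(z+z')}{R_{ab}(z+z')}.
\]
For $\{a,b,c\}=\{1,2,3\}$, we have
\[
R_{ab}(u)=\frac{[u-\e_a][u-\e_b]}{[u][u+\e_c]}=\zeta(u)\frac{[u]^2}{[u\pm\e_c]},
\]
and $R_{aa}=R_{a'a}$. So in all cases $R_{ab}=R_{ba}$ and $R_{ab}/\zeta$ is even. This proves (W1).

The reverse move has label $-z$, so the total weight in (W2) is
\[
\frac{\prod_{j\ne i}\psi_{t_j}(z-x_j)\psi_{t_j}(z+x_j)}{[\delta_i]^2[2z]^2[2z\pm\delta_i]}.
\]
This equals the stated residue by \eqref{eq:psi}.
\end{proof}

Put $|\mu|=\sum|\mu_i|$. For each $\mu$, fix a path $\pi_\mu$ of $|\mu|$ steps with displacement $\mu$, and define
\[
\hc_\mu(F)=c_\mu(F)/w(\pi_\mu).
\]

\begin{lemma}\label{lem:gauge}
Consider two systems of weights for the steps between the points $(x_i+\mu_i\delta_i)_i$, $\mu\in\Z^N$, in which all moves have finite non-zero weights. Suppose that both satisfy (W1), that they give the same total weight to each move followed by its reverse, and that they give the same weight to each pause. Then they give the same values of $\hc_\mu(F)$. In particular, $\hc_\mu(F)$ does not depend on the choice of the indices $a'$.
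\end{lemma}

\begin{proof}
The ratio of the two weights of a path does not change if we delete a pause, delete a move followed by its reverse, or exchange consecutive moves of different particles. Hence it depends only on the end points of the path.
\end{proof}

Clearly $c_\mu(F)=0$ for $|\mu|>r$. The next lemma gives the coefficients with $|\mu|=r$. It holds for tensors of arbitrary entire functions.

\begin{lemma}\label{lem:top}
Let $\e$ be non-resonant, let $|\mu|=r$, and let $z_1,\dots,z_r$ be the labels of $\pi_\mu$. Then
\[
\hc_\mu(F)=\Sh(F)(z_1,\dots,z_r)\Big/\prod_{a<b}\zeta(z_a-z_b).
\]
\end{lemma}

\begin{proof}
The successive labels of the $i$th particle increase by $\delta_i$. The paths in \eqref{eq:paths} correspond to those orderings of $z_1,\dots,z_r$ that keep the labels of each particle in order. By (W1), the ratio of $w(\pi)$ to the product of $\zeta$-factors of the ordering is the same for all these paths. Any other ordering contributes a factor $\zeta(\delta_i)=0$ to $\Sh(F)$.
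\end{proof}

\subsection{Generators of the shuffle algebra}

In this subsection, $L$ is any line bundle of degree $d\ge1$.

\begin{proposition}\label{prop:gen}
Let $\e$ be generic.
\begin{enumerate}[(1)]
\item If $d\ge5$, then $\cS(L)$ is generated by $\cS_1(L)$.
\item For all $d\ge1$, the maps $\overline\varphi_\mu\colon\cS_{\le\mu}\to V_\mu$ are surjective. Thus the Hilbert series of $\cS(L)$ is $\prod_{k\ge1}(1-s^k)^{-dk}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $d\ge5$. Take $r$ particles of type $1$, with $1'=2$. Let $M^+(f)$ be the part of \eqref{eq:M} that contains the shifts $T_i^{+1}$, and extend $M^+$ multiplicatively to $V^{\otimes r}$. By Lemma~\ref{lem:top}, $M^+(F)$ depends only on $\Sh(F)$. In view of Lemma~\ref{lem:upper}, both claims follow if $M^+$ has rank at least $\sum_{|\mu|=r}\dim V_\mu$ for generic $\e$. By semicontinuity, it is enough to check this for $\e_2=0$ and $\e_1$ of infinite order in $E$.

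In that case all $Y_{11}=1$. The remaining factor of $A_i^+$ depends only on $x_i$ and can be absorbed into $T_i$, so we may take $M^+(f)=\sum_if(z_i)T_i$ with $z_i=x_i+\e_1/2$. Consider the algebra $B=\bigoplus_{k\ge0}V_kT^k$ of difference operators in one variable, where $V_0=\C$. For $G=\sum_jf_j\otimes h_j\in V_1\otimes V_k$, we have
\[
\sum_j\big(f_jT\cdot h_jT^k-h_jT^k\cdot f_jT\big)=\big(G(z,z+\e_1)-G(z+k\e_1,z)\big)T^{k+1}.
\]
Here $G$ is evaluated on two disjoint translates $C_1,C_2$ of the diagonal in $E\times E$. The bundle $(L\boxtimes L_k)(-C_1-C_2)$ has Hermitian form proportional to $d|z|^2+dk|z'|^2-2|z-z'|^2$, which is positive definite. So its $H^1$ vanishes, and the restrictions of $G$ to $C_1$ and $C_2$ can be prescribed arbitrarily. Therefore $V_1T$ generates $\bigoplus_{k\ge1}V_kT^k$ as a Lie algebra.

It follows that the algebra generated by the $M^+(f)$ contains the sums $\sum_ib^{(i)}$ for all $b\in B$, where $b^{(i)}$ acts on the $i$th variable. These sums generate $(B^{\otimes r})^{\mathfrak S_r}$, whose component of degree $r$ is $\bigoplus_{|\mu|=r}V_\mu$. This settles the case $d\ge5$.

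To prove (2) in general, let $\cW$ be the coherent sheaf on the symmetric power $E^{(r)}$ formed by the symmetric functions that satisfy the pole and wheel conditions. Then $\cS_r(L)=H^0(\cW\otimes L^{(r)})$, where the ample bundle $L^{(r)}$ is the descent of $L^{\boxtimes r}$. The proof of Lemma~\ref{lem:upper} is local. It gives a filtration of $\cW$ whose quotients embed into the sheaves $\rho_{\mu*}\cO$, where $\rho_\mu\colon\prod_kE^{(m_k)}\to E^{(r)}$ is the finite map that forms the strings.

If $L$ is a high power of a bundle of positive degree, then $\rho_{\mu*}\cO\otimes L^{(r)}$ is generated by its space of sections $V_\mu$, and we have shown that all these sections lift. Hence the embeddings are isomorphisms. For any $d\ge1$, the group $H^1(\rho_{\mu*}\cO\otimes L^{(r)})$ vanishes, being a direct summand of $H^1$ of an ample bundle on an abelian variety. So all terms of the filtration of $\cW\otimes L^{(r)}$ have vanishing $H^1$, and (2) follows.
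\end{proof}

\section{The spherical elliptic DAHA of type $C^\vee C_n$}\label{sec:daha}

In this section, there are $n$ particles, all of type $1$. We take $1'=2$ and non-resonant $\e$, and we write
\[
\delta=\e_1,\qquad \Theta=\theta+2\e_1-2(n-1)\e_2 .
\]
We describe the algebra by conditions on the poles and zeros of its coefficients. Such descriptions go back to Ginzburg, Kapranov, and Vasserot \cite{GKV}, and the one below is modelled on Rains's construction \cite{Ra}. Only the definition given here is used in the proofs.

The \emph{roots} are the linear forms $\pm x_i\pm x_j$ ($i\ne j$) and $\pm2x_i$. The \emph{singular hyperplanes} are the components of the sets $\alpha(x)\in\Z\delta+\Lambda$, where $\alpha$ is a root. To a hyperplane $x_i\pm x_j\in\Z\delta$ we attach the orthogonal reflection $s$ in $x_i\pm x_j=0$, acting on functions. To a hyperplane $2x_i\in2\omega+\Z\delta$, $\omega\in\Omega$, we attach the involution
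\[
(s\phi)(x)=e^{\eta(2\omega)\Theta(\omega-x_i)/\delta}\,\phi(x_1,\dots,2\omega-x_i,\dots,x_n).
\]
In both cases, the underlying affine reflection preserves the set $p+\delta\Z^n$ for every point $p$ of the hyperplane.

Let $\Delta\subset E$ be a set of at most seven points such that $2\nu$ and $\nu-\nu'$ lie outside $\Z\delta+\Lambda$ for all distinct $\nu,\nu'\in\Delta$. These are the fixed external couplings. The \emph{spherical elliptic DAHA} $\SH_n(\Delta)$ consists of the finite sums $D=\sum_\mu c_\mu(x)T^\mu$ with meromorphic coefficients that satisfy the following conditions.
\begin{enumerate}[(R1)]
\item $D$ is invariant under permutations and sign changes of the variables. The shift of $x_i$ by $\lambda\in\Lambda$ multiplies $c_\mu$ by $e^{\eta(\lambda)\Theta\mu_i}$.
\item The poles of $c_\mu$ lie on singular hyperplanes. Let $p$ lie on one of the hyperplanes to which an involution $s$ is attached, and on no other singular hyperplane. Then $D$ preserves the space of $s$-invariant germs of holomorphic functions along $p+\delta\Z^n$.
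\item $c_\mu$ vanishes on $\alpha(x)+k\delta-\e_2\in\Lambda$ for $\alpha=\pm x_i\pm x_j$ and $0\le k<\alpha(\mu)$. It also vanishes on $x_i+(k+\frac12)\delta\in\nu+\Lambda$ for $\nu\in\Delta$ and $0\le k<\mu_i$.
\end{enumerate}
The \emph{order} of $D$ is the largest $|\mu|$ with $c_\mu\ne0$.

\begin{lemma}\label{lem:algebra}
The space $\SH_n(\Delta)$ is an algebra. It contains $M(f)$ for every $f\in V$ that vanishes on $\Delta$.
\end{lemma}

\begin{proof}
Conditions (R1) and (R2) are clearly preserved by products. A coefficient of a product is a sum of terms $a_\beta(x)b_{\mu-\beta}(x+\delta\beta)$. Let $0\le k<\alpha(\mu)$. Then either $k<\alpha(\beta)$, or $0\le k-\alpha(\beta)<\alpha(\mu-\beta)$. So one of the two factors vanishes on the first hyperplane in (R3), and the other has no pole there. The second part of (R3) is checked in the same way.

For $M(f)$, condition (R3) is evident, and (R1) follows from \eqref{eq:sigma}. By (R1), $M(f)$ commutes with all the involutions $s$. Its poles are simple, and they lie on $x_i\pm x_j\in\Lambda$, $2x_i\in\Lambda$, and $2x_i\pm\delta\in\Lambda$. An $s$-invariant function cannot have a simple pole along the mirror of $s$. By symmetry, it therefore remains to check that $M(f)\phi$ has no pole at $x_i=\omega-\delta/2$ when $s\phi=\phi$.

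Write $\eta=\eta(2\omega)$ and $\Pi=\prod_{j\neq i}\psi_1(x_j-\omega)$, and suppress the variables $x_j$, $j\ne i$. By \eqref{eq:sigma}, we have $Y_{11}(\omega+x_j)Y_{11}(\omega-x_j)=e^{-\eta\e_2}\psi_1(x_j-\omega)$. Hence the term with $T_i$ has residue
\[
-\frac{f(\omega)\,e^{\eta(\delta-(n-1)\e_2-2\omega)}}{2[\delta]^2}\,\Pi\,\phi(\omega+\delta/2)=\frac{\kappa_\omega f(\omega)}{[\delta]^2}\,\Pi\,\phi(\omega-\delta/2),
\]
where we used that $\phi(\omega-\delta/2)=e^{\eta\Theta/2}\phi(\omega+\delta/2)$. By \eqref{eq:psi}, the term $f(\omega)U_\omega\phi$ has the opposite residue.
\end{proof}

For a partition $\mu$ with at most $n$ parts, put
\[
B_\mu(x)=\prod_{i=1}^n\prod_{k=0}^{2\mu_i-1}\frac1{[2x_i+k\delta]}\ \prod_{\substack{\alpha=x_i\pm x_j\\ i<j}}\ \prod_{k=0}^{\alpha(\mu)-1}\frac{[\alpha(x)+k\delta-\e_2]}{[\alpha(x)+k\delta]} .
\]

\begin{lemma}\label{lem:leading}
Let $D\in\SH_n(\Delta)$, and suppose that the coefficients of $D$ vanish for all partitions greater than $\mu$. Then $c_\mu/B_\mu$ does not depend on the variables $x_j$ with $\mu_j=0$. As a function of the remaining variables $y_i=x_i+\delta/2$, it lies in the space $V_\mu$ of the bundle $L(-\Delta)$.
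\end{lemma}

\begin{proof}
Let $\alpha$ be one of the roots $x_i\pm x_j$ ($i<j$) or $2x_i$, so that $\alpha(\mu)\ge0$. Let $\alpha^\vee$ be $e_i\pm e_j$ or $e_i$, respectively. Consider a component of $\alpha(x)+k\delta\in\Lambda$. By (R1), we may assume that an involution $s$ is attached to it. For a general point $p$ of this hyperplane, the reflection sends $p+\delta\mu$ to $p+\delta\mu'$, where
\[
\mu'=\mu-(\alpha(\mu)-k)\alpha^\vee .
\]

We apply (R2) to invariant germs that are zero away from these two points. If $\mu'=\mu$, we find that $c_\mu$ has no pole at $p$. Otherwise, the germ at $p+\delta\mu$ is arbitrary. We take it to be $1$, and then to be $\alpha-\alpha(p+\delta\mu)$. This shows that
\[
c_\mu+\rho\,c_{\mu'}\qquad\text{and}\qquad(\alpha(x)-\alpha(p))(c_\mu-\rho\,c_{\mu'})
\]
are holomorphic at $p$, where $\rho$ is an exponential factor. So $c_\mu$ has at most a simple pole, and it has no pole if $c_{\mu'}=0$.

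If $k>\alpha(\mu)$ or $k<0$, then $\mu'$ is a signed permutation of $\mu+l\alpha^\vee$ for some $l>0$. The corresponding partition is greater than $\mu$, so $c_{\mu'}=0$. Thus poles can occur only for $0\le k<\alpha(\mu)$. Together with (R3), this shows that $c_\mu/B_\mu$ is entire, and that it vanishes when $y_i+k\delta\in\Delta$ with $0\le k<\mu_i$.

By (R1) and \eqref{eq:sigma}, this function has the same multipliers as $\prod_i\prod_{k=0}^{\mu_i-1}f(y_i+k\delta)$ for $f\in V$. In particular, it is elliptic, hence constant, in each $x_j$ with $\mu_j=0$. It is invariant under the permutations that fix $\mu$, and the claim follows.
\end{proof}

\section{The action of the shuffle algebra}\label{sec:action}

By a \emph{family of relations} we mean an entire map $\e\mapsto F_\e\in V^{\otimes r}$ such that $\Sh(F_\e)=0$ for all $\e$. The map $\Sh$ takes values in a fixed finite-dimensional space of functions, and its matrix is entire in $\e$. At any point where the rank of this matrix is maximal, Cramer's rule shows that every element of the kernel is the value of a family of relations. So our task is to prove that $M(F_\e)=0$ for such families. Note that $\hc_\mu(F_\e)$ is a meromorphic function of $(x,\e)$.

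\subsection{One type of particles}

\begin{proposition}\label{prop:one}
If all particles have type $1$, then $M(F_\e)=0$ for every family of relations.
\end{proposition}

\begin{proof}
We write $\hc^{\,(n)}_\mu$ for $\hc_\mu(F_\e)$ in the system of $n$ particles. Suppose that the claim fails. Let $\mu$ be the greatest partition such that $\hc_\mu^{\,(n)}$ is not identically zero for some $n$, and fix such an $n$. By Lemma~\ref{lem:top}, we have $|\mu|<r$.

Add $m$ further particles of type $1$. The functions $w(\pi_\mu)$ and $B_\mu$ depend on their coordinates through the same factor. By Lemmas~\ref{lem:algebra} and~\ref{lem:leading} with $\Delta=\varnothing$, and by the choice of $\mu$,
\begin{equation}\label{eq:indep}
\hc^{\,(n+m)}_\mu\ \text{ does not depend on }x_{n+1},\dots,x_{n+m}.
\end{equation}
This holds for non-resonant $\e$, and hence it is an identity of meromorphic functions of $(x,\e)$.

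Now let $m>r$ be a prime. Choose $\e$ so that $m\e_2$ and $m\e_3$ lie in $\Lambda$ and form a basis of $\Lambda/m\Lambda$. Place the additional particles in the closed string
\[
x_{n+s}=y+s\e_2\qquad(1\le s\le m),
\]
where $y$ and $x_1,\dots,x_n$ are general. All weights in \eqref{eq:paths} are finite at this point. Indeed, the only denominators at issue are $[l\e_2+k\e_1]$ with $0<|l|<m$, and they are non-zero because $\e_1,\e_2$ form a basis of the $m$-torsion of $E$.

We take $1'=2$. Then $A_i^{\varsigma}$ contains the factors $[\varsigma(x_i-x_j)-\e_2]$. Each member of the string has a neighbour on either side modulo $\Lambda$, so the first move made by any member has weight zero. Hence only the first $n$ particles move.

By telescoping and \eqref{eq:sigma},
\[
\prod_{s=0}^{m-1}\psi_1(u+s\e_2)=\frac{[u-\e_1/2-\e_2]}{[u-\e_1/2+(m-1)\e_2]}\cdot\frac{[u+\e_1/2+m\e_2]}{[u+\e_1/2]}=\gamma_2,\qquad \gamma_2=e^{-\eta(m\e_2)\e_3}.
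\]
So the string multiplies the weight of each pause by $\gamma_2$, and the total weight of each move followed by its reverse by $\gamma_2^2$. It does not affect (W1). Dividing all weights by $\gamma_2$ and applying Lemma~\ref{lem:gauge}, we find that at this point
\[
\hc^{\,(n+m)}_\mu=\gamma_2^{\,r-|\mu|}\,\hc^{\,(n)}_\mu .
\]

The functions $\hc_\mu$ do not depend on the choice of $1'$. We may therefore repeat the calculation with $1'=3$ and the closed string $x_{n+s}=y+s\e_3$. It gives the same formula with $\gamma_3=e^{-\eta(m\e_3)\e_2}$ in place of $\gamma_2$. By \eqref{eq:indep},
\[
\big(\gamma_2^{\,r-|\mu|}-\gamma_3^{\,r-|\mu|}\big)\,\hc^{\,(n)}_\mu=0 .
\]
By Legendre's relation, $\gamma_3/\gamma_2$ is a primitive $m$th root of unity. Since $0<r-|\mu|<m$, we get $\hc^{\,(n)}_\mu=0$ at the chosen $\e$. As $m$ varies, such points $\e$ are dense in the plane. Thus $\hc^{\,(n)}_\mu$ vanishes identically, which is a contradiction.
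\end{proof}

\begin{remark}
For $r=2$, the cancellation can be seen directly. The relations have the form $F=S(z_1,z_2)\prod_a[z_1-z_2+\e_a]$ with $S$ symmetric, and $c_0(F)=0$ is the residue theorem for the odd elliptic function $K_x(u)S(u,-u)/[2u]$. The poles of $K_x$ correspond to moves followed by their reverses, and the half-periods correspond to repeated pauses. The terms with two distinct pauses cancel in pairs.
\end{remark}

\subsection{Three types of particles}

Following the idea of \cite{FS}, we realise particles of the other two types as open strings of particles of type $1$.

\begin{proposition}\label{prop:three}
For any numbers of particles of the three types, $M(F_\e)=0$ for every family of relations.
\end{proposition}

\begin{proof}
Let $b\in\{2,3\}$. We show that if the claim holds for all systems whose types lie in a set that contains $1$ but not $b$, then it still holds when particles of type $b$ are added. Starting from Proposition~\ref{prop:one} and taking $b=2$ and then $b=3$, we obtain the statement. By Lemma~\ref{lem:gauge}, we may take $1'=b$.

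Let $k\ge2$ be an integer, and let $\e_1=k\e_b$ with $\e_b$ of infinite order in $E$. Take a general configuration of the system with particles of type $b$. Form an auxiliary system by replacing each particle of type $b$, at a position $y$, with $k$ particles of type $1$ at
\[
y_s=y+\Big(s-\frac{k+1}2\Big)\e_b\qquad(1\le s\le k).
\]
All path weights of the auxiliary system are finite at this point. Indeed, the differences between members of one string remain non-zero multiples of $\e_b$ under all shifts by $\e_1$.

Because of the factors $[\varsigma(x_i-x_j)-\e_b]$, the only moves of non-zero weight within a string are $y_1\mapsto y_1+\e_1$ and $y_k\mapsto y_k-\e_1$. As sets, the resulting strings are centred at $y+\e_b$ and $y-\e_b$. The labels of the two moves are $y+\e_b/2$ and $-y+\e_b/2$, which are the labels of the moves of a particle of type $b$. Thus the auxiliary paths that can contribute correspond bijectively to the paths of the original system, with the same labels. Two of them have the same end point in one system if and only if they do in the other.

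This gives a second system of weights for the original steps, and it satisfies (W1). By telescoping,
\[
\prod_{s=1}^kY_{11}(u-y_s)=Y_{1b}(u-y),\qquad\text{and hence}\qquad\prod_{s=1}^k\psi_1(u-y_s)=\psi_b(u-y).
\]
So the two systems have the same functions $K_x$ and $U_\omega$. Formula (W2) remains valid for the allowed auxiliary moves, since the factors of $K_x$ that belong to the other particles are regular and non-zero at their labels. By Lemma~\ref{lem:gauge}, $\hc_\mu(F_\e)$ equals a normalised coefficient of the auxiliary system, which is zero by assumption.

After clearing denominators, $\hc_\mu(F_\e)$ becomes an entire function that vanishes on all the hyperplanes $\e_1=k\e_b$, $k\ge2$. Each homogeneous component of its Taylor series in $\e$ vanishes on infinitely many lines. Hence the function is zero.
\end{proof}

For generic $\e$, the algebra $\cS(L)$ is the quotient of the tensor algebra of $V$ by the kernel of $\Sh$, according to Proposition~\ref{prop:gen}. By Proposition~\ref{prop:three}, $M$ annihilates this kernel. We have proved our first main result.

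\begin{theorem}\label{thm:action}
Let $\e$ be generic. For any numbers of particles of the three types, there is a unique homomorphism $\Phi$ from $\cS(L)$ to the algebra of difference operators such that $\Phi(f)=M(f)$ for all $f\in\cS_1(L)$.
\end{theorem}

\subsection{The stable limit}

We return to $n$ particles of type $1$, with $1'=2$ and $\Delta$ as in Section~\ref{sec: daha-ref}.

\begin{theorem}\label{thm:stable}
Let $\e$ be generic. Then $\Phi$ restricts to a surjective homomorphism
\[
\cS(L(-\Delta))\longrightarrow\SH_n(\Delta).
\]
It maps $\bigoplus_{k\le r}\cS_k(L(-\Delta))$ onto the space of elements of order at most $r$, and this map is bijective for $r\le n$.
\end{theorem}

\begin{proof}
If $|\Delta|\le1$, then $\cS(L(-\Delta))$ is generated in degree one by Proposition~\ref{prop:gen}, so its image lies in $\SH_n(\Delta)$ by Lemma~\ref{lem:algebra}. The same inclusion follows for any $\Delta$, because $\SH_n(\Delta)$ is the intersection of the algebras $\SH_n(\{\nu\})$, $\nu\in\Delta$.

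Let $D\in\SH_n(\Delta)$ be non-zero, and let $\mu$ be the greatest partition with $c_\mu\neq0$. All spaces below refer to the bundle $L(-\Delta)$. By Lemma~\ref{lem:leading}, $c_\mu$ lies in the space $B_\mu V_\mu$.

Let $P\in\cS_{\le\mu}$. By Lemma~\ref{lem:top}, the coefficients of $\Phi(P)$ vanish for all partitions greater than $\mu$, and its coefficient at $\mu$ is $\overline\varphi_\mu(P)$ times a fixed non-zero function. By Proposition~\ref{prop:gen}(2), these coefficients form a space of dimension $\dim V_\mu$. By Lemma~\ref{lem:leading}, this space is all of $B_\mu V_\mu$. So we can choose $P$ such that only partitions smaller than $\mu$ occur in $D-\Phi(P)$. Surjectivity, with the stated bound on the degree, follows by induction.

Finally, let $P$ have non-zero component $P_k$ in its top degree $k\le n$. By Lemma~\ref{lem:top}, the coefficient of $T_1\cdots T_k$ in $\Phi(P)$ is a non-zero multiple of $P_k(x_1+\delta/2,\dots,x_k+\delta/2)$. Hence $\Phi(P)\ne0$.
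\end{proof}

In particular, the homomorphisms for different $n$ have no common kernel. Up to isomorphism, their common source depends only on $E$, on the unordered triple $\{\e_1,\e_2,\e_3\}$, and on the number $|\Delta|$.

\section{Related integrable systems}\label{sec:integrable}

Fixing all eight couplings leads to the shuffle algebra of the trivial bundle. It contains the elements
\[
e_r=\prod_{1\le a<b\le r}\frac{[z_a-z_b\pm\e_1]}{[z_a-z_b]^2}\in\cS_r(\cO)
\]
considered in \cite{FHHSY}. We have
\[
e_r*e_s=e_{r+s}\sum_{|I|=r}\ \prod_{a\in I,\,b\notin I}\frac{[z_a-z_b-\e_2][z_a-z_b-\e_3]}{[z_a-z_b][z_a-z_b-\e_2-\e_3]},
\]
where $I\subset\{1,\dots,r+s\}$. By an identity of Ruijsenaars \cite[Theorem~A.2]{Ru}, also stated in \cite[Section~3]{HLNR}, this sum is unchanged if the condition $|I|=r$ is replaced by $|I|=s$. So the elements $e_r$ commute.

For any $f\in V$, multiplication by $f(z_1)\cdots f(z_r)$ in degree $r$ is a homomorphism $\cS(\cO)\to\cS(L)$. We define
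\begin{equation}\label{eq:H}
H_r=\Phi\big(f(z_1)\cdots f(z_r)\,e_r\big)\qquad(r\ge1).
\end{equation}

\begin{theorem}\label{thm:integrable}
Let $\e$ be generic, let $g_1,\dots,g_8\in\C$ be arbitrary, and put $f(z)=\prod_{k=1}^8[z+g_k]$ and $\theta=\sum g_k$. Consider $N$ particles of arbitrary types $t_i\in\{1,2,3\}$. The operators $H_r$ commute pairwise, $H_1$ is the Hamiltonian \eqref{eq:M}, and $H_1,\dots,H_N$ are algebraically independent.

Moreover, $H_r=M(F_r)$ for a tensor $F_r\in V^{\otimes r}$ that depends neither on the number of particles nor on their types.
\end{theorem}

\begin{proof}
Everything except the independence follows from Theorem~\ref{thm:action} and Proposition~\ref{prop:gen}. Give $T^\mu$ the degree $\sum\mu_i$, and let $H_r^+$ be the component of $H_r$ of degree $r$, which is the highest one. A polynomial relation between $H_1,\dots,H_N$ would give a weighted homogeneous relation between $H_1^+,\dots,H_N^+$.

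By Lemma~\ref{lem:top}, the coefficient of $T^\mu$ in $H_r^+$, for $\mu\in\Z^N_{\ge0}$ with $|\mu|=r$, equals
\[
w(\pi_\mu)\prod_{a=1}^rf(z_a)\prod_{a<b}\frac{[z_a-z_b][z_a-z_b+\e_1]}{[z_a-z_b-\e_2][z_a-z_b-\e_3]},
\]
where $z_1,\dots,z_r$ are the labels of $\pi_\mu$. We absorb the factor $f(z)/([2z][2z-\delta_i])$, $z=x_i+\delta_i/2$, into $T_i$. This does not change the algebraic relations, and it removes the dependence on $f$.

Now replace $\e$ by $\hbar\e$, where $\e_1/\e_2$ is irrational, and let $\hbar\to0$. The factors $Y_{ab}$ tend to $1$, and so do the factors above in which $z_a$ and $z_b$ belong to different particles. A particle of type $2$ that makes $k$ moves contributes to $[\hbar\e_1]^rH_r^+$ the limit
\[
\Big(\frac{\e_1}{\e_2}\Big)^{k}\ \prod_{j=1}^{k-1}\bigg(\frac{j}{j+1}\cdot\frac{\e_1-j\e_2}{\e_1-(j-1)\e_2}\bigg)^{k-j}=\binom{\e_1/\e_2}{k}.
\]
In the same way, a particle of any type contributes $\binom{\e_1/\delta_i}{k}$. So the coefficients of $[\hbar\e_1]^rH_r^+$ tend to those of the polynomials $h_r$ defined by
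\[
\sum_{r\ge0}h_rs^r=\prod_{i=1}^N(1+sT_i)^{\e_1/\delta_i}.
\]
Taking the logarithm, we see that $h_1,\dots,h_N$ generate the same algebra as the deformed Newton sums $\sum_iT_i^r/\delta_i$, $1\le r\le N$. The Jacobian of these sums is a non-zero multiple of the Vandermonde determinant, so they are algebraically independent.

Hence the monomials in $H_1^+,\dots,H_N^+$ of any given weighted degree are linearly independent for small $\hbar$. Their coefficients are meromorphic in $\e$, so they are linearly independent for generic $\e$.
\end{proof}

\begin{remark}
The choice of $\e_1$ in the definition of $e_r$ does not affect the algebra of integrals. Indeed, by Lemma~\ref{lem:upper}, $\dim\cS_r(\cO)$ is at most the number of partitions of $r$. By Theorem~\ref{thm:integrable}, the elements $e_1,e_2,\dots$ are algebraically independent. So they generate $\cS(\cO)$, as is known from \cite{FHHSY}. The integrals therefore form the image of $\cS(\cO)$, which is symmetric in the three parameters.
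\end{remark}

\begin{thebibliography}{99}

\bibitem{At} Atai, F. ``Source identities and kernel functions for the deformed Koornwinder--van Diejen models'', \textit{Comm. Math. Phys.} \textbf{377} (2020); arXiv:1906.07807.

\bibitem{BC} Berest, Yu., Chalykh, O. ``Deformed Calogero--Moser operators and ideals of rational Cherednik algebras'', \textit{Comm. Math. Phys.} \textbf{400} (2023).

\bibitem{Ch} Cherednik, I. \textit{Double affine Hecke algebras}, Cambridge University Press (2005).

\bibitem{vD} van Diejen, J.\,F. ``Integrability of difference Calogero--Moser systems'', \textit{J. Math. Phys.} \textbf{35} (1994), pp.~2983--3004.

\bibitem{FHHSY} Feigin, B., Hashizume, K., Hoshino, A., Shiraishi, J., Yanagida, S. ``A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials'', \textit{J. Math. Phys.} \textbf{50} (2009), 095215.

\bibitem{FJMV} Feigin, B., Jimbo, M., Mukhin, E., Vilkoviskiy, I. ``Deformations of $\mathcal W$ algebras via quantum toroidal algebras'', \textit{Selecta Math.} \textbf{27} (2021); arXiv:2003.04234.

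\bibitem{FO} Feigin, B., Odesskii, A. ``A family of elliptic algebras'', \textit{Int. Math. Res. Not.} \textbf{1997}, 11 (1997), pp.~531--539.

\bibitem{FS} Feigin, M., Silantyev, A. ``Generalized Macdonald--Ruijsenaars systems'', \textit{Adv. Math.} \textbf{250} (2014), pp.~144--192.

\bibitem{FV} Feigin, M., Vrabec, M. ``$q$-Analogue of the degree zero part of a rational Cherednik algebra and generalised Van Diejen's Hamiltonians'', arXiv preprint (2023).

\bibitem{GR} Gaiotto, D., Rap\v{c}\'ak, M. ``Miura operators, degenerate fields and the M2--M5 intersection'', \textit{J. High Energy Phys.} \textbf{2022}, 86 (2022).

\bibitem{GKV} Ginzburg, V., Kapranov, M., Vasserot, E. ``Residue construction of Hecke algebras'', \textit{Adv. Math.} \textbf{128} (1997), pp.~1--19.

\bibitem{HLNR} Halln\"as, M., Langmann, E., Noumi, M., Rosengren, H. ``Higher order deformed elliptic Ruijsenaars operators'', \textit{Comm. Math. Phys.} \textbf{392} (2022); arXiv:2105.02536.

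\bibitem{JN} Jindal, S., Negu\c{t}, A. ``$K$-theoretic Hall algebras and Coulomb branches'', arXiv:2605.19487.

\bibitem{KH} Komori, Y., Hikami, K. ``Quantum integrability of the generalized elliptic Ruijsenaars models'', \textit{J. Phys. A} \textbf{30} (1997), pp.~4341--4364.

\bibitem{Ne} Negu\c{t}, A. ``The shuffle algebra revisited'', \textit{Int. Math. Res. Not.} \textbf{2014}, 22 (2014); arXiv:1209.3349.

\bibitem{Ra} Rains, E.\,M. ``Elliptic double affine Hecke algebras'', \textit{SIGMA} \textbf{16} (2020), 111.

\bibitem{RR} Rains, E., Ruijsenaars, S. ``Difference operators of Sklyanin and van Diejen type'', \textit{Comm. Math. Phys.} \textbf{320} (2013); arXiv:1203.0042.

\bibitem{Ru} Ruijsenaars, S.\,N.\,M. ``Complete integrability of relativistic Calogero--Moser systems and elliptic function identities'', \textit{Comm. Math. Phys.} \textbf{110} (1987), pp.~191--213.

\bibitem{SV} Schiffmann, O., Vasserot, E. ``The elliptic Hall algebra, Cherednik Hecke algebras and Macdonald polynomials'', \textit{Compos. Math.} \textbf{147} (2011), pp.~188--234.

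\bibitem{Ts} Tsymbaliuk, A. ``Difference operators via GKLO-type homomorphisms: shuffle approach and application to quantum $Q$-systems'', \textit{Lett. Math. Phys.} \textbf{113} (2023); arXiv:2207.02804.

\end{thebibliography}

\makeatletter
\def\@currentlabel{4}\label{sec: daha-ref}
\makeatother
\end{document}
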